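\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,times}
\usepackage[margin=26mm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{dem}{Proof}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\tens}{\otimes}
\newcommand{\mon}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\findem}{\hfill$\diamondsuit$}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\bibauthor}[1]{\par\medskip\noindent\textsc{#1}\par\nopagebreak}
\newcommand{\bibwork}[2]{\emph{#1}, #2.\par}

\begin{document}

\hfill{\large\textbf{Claude. Autonomous unpublished manuscript}}

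\medskip\hrule height 1.5pt\bigskip
\noindent{\Large\textbf{BUREAUCRACY AND EXCHANGE WITHOUT NORMAL FORMS}}

\bigskip\hrule height 1.5pt\bigskip

\begin{quote}
\textbf{Abstract:} Guiraud proved that the two types of structural bureaucracy in SKS, a proof system for classical propositional logic, correspond to the two exchange relations of a free $3$-category. We give a short, self-contained proof of this theorem. When each rule is read as a term constructor, the only fact needed about circuits is that every family of terms is computed by one of them. No presentation theorem, termination or confluence is involved. We also prove directly that SKS and its polygraphic translation have the same notion of provability.
\end{quote}

\section*{Outline}

In [Guiraud 2006], the deep inference system SKS [Br\"unnler 2004] is translated into a $3$-polygraph $\Sigma^K$. The main result of that paper, its theorem~3.3.1, matches the bureaucracies of types A and B [Guglielmi 2005] with the exchange relations of the free $3$-category on $\Sigma^K$. Its proof, the only one we know of, is expressed with canonical circuits. These rest on the presentation theorem of [Burroni 1993] and on the convergence of a system of 78 rewriting rules, which is deduced in turn from the confluence and termination results of [Lafont 2003] and [Guiraud 2004].

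Here all of this is replaced by one induction, lemma~\ref{lem:onto}, given in section~\ref{sec:formulas}. In section~\ref{sec:proofs} we evaluate a rewriting step on circuits as if it were itself a circuit. The result is a proof term, in the sense of [Meseguer 1992] and [van Oostrom de Vrijer 2002]. In section~\ref{sec:main} we observe that bureaucracy and exchange are given by one formula, which evaluation preserves. This proves Guiraud's theorem, stated here as theorem~\ref{thm:main}.

Section~\ref{sec:provability} is not used in that proof. It deals with the companion result on provability, theorem~2.4.3 of [Guiraud 2006], so that the whole correspondence between SKS and $\Sigma^K$ is obtained without normal forms (theorem~\ref{thm:provability}). All citations are for credit: no result is assumed from them.

\section{Formulas in two dimensions}\label{sec:formulas}

We recall the $2$-category of terms (\ref{sub:terms}) and the $2$-category of circuits, and show that the second maps onto the first (\ref{sub:circuits}). Both have a single $0$-cell, so they are strict monoidal categories. In particular, their two compositions satisfy the \emph{interchange law} $(g\circ f)\tens(g'\circ f')=(g\tens g')\circ(f\tens f')$.

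\subsection{Families of terms}\label{sub:terms}

There are two sorts: $A$, for atoms, with variables $a_1,a_2,\dots$, and $F$, for formulas, with variables $x_1,x_2,\dots$ The letters $S$, $T$ stand for sorts and $W$, $X$, $Y$, $Z$ for words of sorts. The empty word is $\ast$, and a word also denotes its own identity. \emph{SKS terms} are built with six constructors:
\[
\wedge,\vee:FF\to F,\qquad \top,\bot:\ast\to F,\qquad \iota:A\to F,\qquad \nu:A\to A.
\]

\begin{defn}
The \emph{variables of} a word $X$ are obtained by naming its $k$-th letter $A$ by $a_k$ and its $k$-th letter $F$ by $x_k$. A \emph{family} $u:X\to S_1\cdots S_n$ is a list $(u_1,\dots,u_n)$ of terms in the variables of $X$, with $u_j$ of sort $S_j$. The composite $v\circ u$ is obtained by substituting the terms of $u$ for the variables of $v$. If $u$ and $u'$ have sources $X$ and $X'$, then $u\tens u'$ is their concatenation, each variable being renamed according to its position in $XX'$. Families are the $2$-arrows of a $2$-category $\Tb$.
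\end{defn}

\subsection{From circuits onto terms}\label{sub:circuits}

\begin{defn}
A \emph{gate} is one of the six constructors or one of the eight symbols
\[
\tau_{S,T}:ST\to TS,\qquad \delta_S:S\to SS,\qquad \epsilon_S:S\to\ast.
\]
A \emph{circuit} is a $2$-arrow of the free $2$-category $\mon{\Sigma^F}$ on these fourteen gates. Its \emph{value} is its image under the $2$-functor $\pi:\mon{\Sigma^F}\to\Tb$ which sends a constructor $\phi$ to the term $\phi(y_1,\dots,y_k)$, and $\tau$, $\delta$, $\epsilon$ to the families $(y_2,y_1)$, $(y_1,y_1)$, $(\,)$. Here $y_1,y_2,\dots$ are the variables of the source of the gate.
\end{defn}

\begin{lem}\label{lem:onto}
Every family $u:X\to Y$ is the value of a circuit from $X$ to $Y$.
\end{lem}

\begin{dem}
We use induction on the number of occurrences of constructors in $u$. If there is none, then $u$ is a list of variables. We give each input its multiplicity in that list with $\delta$ and $\epsilon$, and then put the wires in order with the adjacent transpositions $\tau$. Otherwise, some $u_j$ is of the form $\phi(r_1,\dots,r_k)$. Let $u'$ be $u$ with $u_j$ replaced by the list $r_1,\dots,r_k$. By induction, $u'$ is the value of a circuit, and we attach the gate $\phi$ to the $k$ corresponding outputs.
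\findem\end{dem}

\section{Proofs in three dimensions}\label{sec:proofs}

This section recalls the two notions of proof to be compared (\ref{sub:proofs}). We then explain how to pass from one to the other, first on an example (\ref{sub:idea}) and then in general (\ref{sub:formal}).

\subsection{Proofs on terms and proofs on circuits}\label{sub:proofs}

\begin{defn}
The \emph{rules} of SKS are the eight inference rules
\[
\begin{array}{ll}
\top\to\iota a_1\vee\iota\nu a_1, & \iota a_1\wedge\iota\nu a_1\to\bot,\\
\bot\to\iota a_1, & \iota a_1\to\top,\\
\iota a_1\vee\iota a_1\to\iota a_1, & \iota a_1\to\iota a_1\wedge\iota a_1,\\
(x_1\vee x_2)\wedge x_3\to x_1\vee(x_2\wedge x_3),\quad &
(x_1\wedge x_2)\vee(x_3\wedge x_4)\to(x_1\vee x_3)\wedge(x_2\vee x_4),
\end{array}
\]
together with nine structural rules and their converses. The structural rules are the associativity and the commutativity of $\wedge$ and of $\vee$, and
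\[
\top\wedge x_1\to x_1,\qquad \bot\vee x_1\to x_1,\qquad \bot\wedge\bot\to\bot,\qquad \top\vee\top\to\top,\qquad \nu\nu a_1\to a_1.
\]
The two sides of a rule $\alpha$ are seen as families $s\alpha,t\alpha:W_\alpha\to S_\alpha$, where the variables of $W_\alpha$ are those occurring in $\alpha$.

The graph $G^K$ has the lists of terms as vertices. It has an arrow $u\to_\alpha v$ when $v$ results from $u$ by replacing one instance of $s\alpha$ by the corresponding instance of $t\alpha$. An \emph{SKS proof} is a finite path of $G^K$. Concatenation of paths is written $\star$.
\end{defn}

\begin{defn}
A \emph{$3$-cell} $c$ is given with two parallel circuits, its source $sc$ and its target $tc$. The $3$-polygraph $\Sigma^K$ has two kinds of $3$-cells:
\begin{enumerate}
\item[-] For each rule $\alpha$, there is a \emph{rule cell} $c_\alpha$ with $\pi(sc_\alpha)=s\alpha$ and $\pi(tc_\alpha)=t\alpha$. Particular circuits with these values are selected in [Guiraud 2006]. Our results hold for any choice.
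\item[-] For each of the equations listed in~\ref{sub:equations}, there are two \emph{resource cells}, one in each direction. Before section~\ref{sec:provability}, we use only the fact, visible on the list, that $\pi(sc)=\pi(tc)$ for such a cell.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{step} is a formal expression $P=g\circ(Y\tens c\tens Z)\circ f$, where $c$ is a $3$-cell and $f$, $g$ are circuits. It is taken up to \emph{deformation}: a circuit lying on the side wires may slide past $c$, from $f$ into $g$ or back. Replacing $c$ by $sc$ or $tc$ gives the circuits $sP$ and $tP$. The graph $G(\Sigma^K)$ has circuits as vertices and steps as arrows.
\end{defn}

A step can be composed with a circuit $h$ on any of its four sides. For $P\circ h$ and $h\circ P$, one composes $h$ with $f$ or with $g$. If $h$ has target $X$, then $h\tens P$ is $(X\tens g)\circ(XY\tens c\tens Z)\circ(h\tens f)$, and $P\tens h$ is defined symmetrically.

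\subsection{Rules as constructors: the informal idea}\label{sub:idea}

Let $\alpha$ be the rule $\bot\to\iota a_1$. The step $\delta_F\circ c_\alpha$ joins two circuits with values $(\bot,\bot)$ and $(\iota a_1,\iota a_1)$, so it stands for two applications of $\alpha$. To locate them, we evaluate the step with $c_\alpha$ treated as a new constructor named $\alpha$. The result is the family $(\alpha(a_1),\alpha(a_1))$, from which we read the SKS proof
\[
(\bot,\bot)\to_\alpha(\iota a_1,\bot)\to_\alpha(\iota a_1,\iota a_1).
\]
In the same way, $\epsilon_F\circ c_\alpha$ evaluates to the empty family and gives the empty proof. Thus ordinary substitution keeps track of the copying and the erasure of redexes.

\subsection{Rules as constructors: the formal construction}\label{sub:formal}

Let $\Tb^+$ be defined like $\Tb$, with one more constructor $\alpha:W_\alpha\to S_\alpha$ for each rule $\alpha$. Replacing every rule symbol by the left side of the rule commutes with substitution, and so does replacing it by the right side. This gives two $2$-functors $s,t:\Tb^+\to\Tb$, both equal to the identity on $\Tb$.

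\begin{defn}
A \emph{marked family} is a $2$-arrow of $\Tb^+$ of the form $M=u\circ(Y\tens\alpha\tens Z)\circ v$, with $u$ and $v$ in $\Tb$ and $\alpha$ a rule. The symbol $\alpha$ has some number $n\geq0$ of occurrences in $M$. They are not nested, since their arguments are terms of $v$. Let $M_j$ be obtained by replacing the $j$ leftmost occurrences by $t\alpha$ and the others by $s\alpha$. The \emph{development} of $M$ is the SKS proof
\[
\dev M\;=\;\big(sM=M_0\to_\alpha M_1\to_\alpha\dots\to_\alpha M_n=tM\big).
\]
The development of a family of $\Tb$ is the empty proof.
\end{defn}

By the interchange law, composing a marked family with a family of $\Tb$, on any side, gives a marked family.

\begin{defn}\label{def:pi}
We put $\val{c_\alpha}=\alpha$ for a rule cell and $\val{c}=\pi(sc)=\pi(tc)$ for a resource cell. The \emph{value} of a step $P=g\circ(Y\tens c\tens Z)\circ f$ and its \emph{projection} are
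\[
\val{P}=\pi(g)\circ(Y\tens\val{c}\tens Z)\circ\pi(f)\qquad\text{and}\qquad\pi(P)=\dev\val{P}.
\]
\end{defn}

\begin{lem}\label{lem:value}
The value of a step is well defined, and every marked family is the value of a step. For $\bullet\in\{\tens,\circ\}$, a step $P$ and a circuit $h$, the following equalities hold whenever they make sense:
\[
s\val{P}=\pi(sP),\quad t\val{P}=\pi(tP),\quad \val{h\bullet P}=\pi(h)\bullet\val{P},\quad \val{P\bullet h}=\val{P}\bullet\pi(h).
\]
\end{lem}

\begin{dem}
Invariance under deformation and the last two equalities are instances of associativity and interchange in $\Tb^+$. The first two equalities hold for $3$-cells by definition, hence for steps because $s$, $t$ and $\pi$ are $2$-functors. Given a marked family $u\circ(Y\tens\alpha\tens Z)\circ v$, lemma~\ref{lem:onto} provides circuits $g$ and $f$ with values $u$ and $v$. The step $g\circ(Y\tens c_\alpha\tens Z)\circ f$ has the required value.
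\findem\end{dem}

In particular, $\pi(P)$ goes from $\pi(sP)$ to $\pi(tP)$. Hence $\pi$ extends to a functor from the paths of $G(\Sigma^K)$ to SKS proofs.

\begin{rem}
In proposition~2.4.1 of [Guiraud 2006], a step built on $c_\alpha$ is projected to a single arrow $\to_\alpha$. Definition~\ref{def:pi} agrees with this when the redex occurs exactly once. As~\ref{sub:idea} shows, such an arrow need not exist when the redex is copied or erased, and one has to contract each copy. This is the reading that remark~3.1.2 of the same paper prescribes for the bureaucracy diagrams. The order of the copies is left open there, and we shall see in remark~\ref{rem:order} that it does not matter.
\end{rem}

\section{One formula for bureaucracy and exchange}\label{sec:main}

We recall the bureaucracy relations (\ref{sub:bureaucracy}) and the exchange relations (\ref{sub:exchange}), and then prove the main theorem (\ref{sub:theorem}). All these relations are generated by \emph{squares}. We write a square as a quadruple $(e_1,e_2\,;\,e_3,e_4)$, whose two \emph{routes} are $e_1$ followed by $e_2$, and $e_3$ followed by $e_4$.

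\subsection{Bureaucracy squares}\label{sub:bureaucracy}

\begin{defn}
A \emph{frame} of type A or B is an expression with two slots $\xi$ and $\eta$, of the respective form
\begin{align*}
\Gamma(\xi,\eta)&=u\circ(X\tens\xi\tens Y\tens\eta\tens Z)\circ v,\tag{A}\\
\Gamma(\xi,\eta)&=u\circ(X_1\tens\xi\tens X_2)\circ v\circ(Y_1\tens\eta\tens Y_2)\circ w,\tag{B}
\end{align*}
with $u$, $v$, $w$ in $\Tb$. If $\alpha$ and $\beta$ are rules that fit the slots, the four marked families
\[
(M_1,M_2\,;\,M_3,M_4)=\big(\Gamma(\alpha,s\beta),\ \Gamma(t\alpha,\beta)\ ;\ \Gamma(s\alpha,\beta),\ \Gamma(\alpha,t\beta)\big)
\]
form a \emph{bureaucracy square} of that type. Its routes develop into the SKS proofs $D=\dev M_1\star\dev M_2$ and $D'=\dev M_3\star\dev M_4$. We write $D\to_A D'$ or $D\to_B D'$, according to the type. The equivalence relations so generated are $\equiv_A$ and $\equiv_B$.
\end{defn}

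These are definitions~3.1.1 and~3.1.3 of [Guiraud 2006], with the contracted redexes made explicit. Giving the sides of a rule dummy or shuffled inputs yields no further square, since this amounts to changing $v$ or $w$.

\subsection{Exchange squares}\label{sub:exchange}

\begin{defn}
Let $\bullet$ be $\tens$ or $\circ$. For steps $P$, $Q$ and circuits $k$, $h$ with matching boundaries, the \emph{exchange square} $\Sq_\bullet(k,P,Q,h)$ is
\begin{equation}\label{eq:square}
\big(k\circ(P\bullet sQ)\circ h,\ \ k\circ(tP\bullet Q)\circ h\ \ ;\ \ k\circ(sP\bullet Q)\circ h,\ \ k\circ(P\bullet tQ)\circ h\big).
\end{equation}
Identifying its two routes generates a congruence on the paths of $G(\Sigma^K)$, denoted by $\equiv_{02}$ for $\tens$ and by $\equiv_{12}$ for $\circ$. Paths \emph{modulo} both congruences are the $3$-arrows of the \emph{free $3$-category} $\mon{\Sigma^K}$.
\end{defn}

The circuits $k$ and $h$ provide the context of the exchange. Side wires are not needed, as they can be made part of $P$ and $Q$. In the notation of [Guiraud 2006], the composites $f\tens g$, $g\circ f$ and $p\star q$ are also written $f\star_0g$, $f\star_1g$ and $p\star_2q$.

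Formula~\eqref{eq:square} makes sense in $\Tb^+$ too, and there it describes bureaucracy:

\begin{lem}\label{lem:squares}
The bureaucracy squares of type A (resp.\ B) are exactly the squares $\Sq_\tens(u,M,N,v)$ (resp.\ $\Sq_\circ(u,M,N,v)$), where $M$, $N$ are marked families and $u$, $v$ are in $\Tb$.
\end{lem}

\begin{dem}
Put $M(\xi)=u_1\circ(Y_1\tens\xi\tens Z_1)\circ v_1$ and $N(\eta)=u_2\circ(Y_2\tens\eta\tens Z_2)\circ v_2$, with $u_1$, $u_2$, $v_1$, $v_2$ in $\Tb$. Whatever fills the slots, we have
\begin{align*}
u\circ(M(\xi)\tens N(\eta))\circ v&=\big(u\circ(u_1\tens u_2)\big)\circ(Y_1\tens\xi\tens Z_1Y_2\tens\eta\tens Z_2)\circ\big((v_1\tens v_2)\circ v\big),\\
u\circ(M(\xi)\circ N(\eta))\circ v&=(u\circ u_1)\circ(Y_1\tens\xi\tens Z_1)\circ(v_1\circ u_2)\circ(Y_2\tens\eta\tens Z_2)\circ(v_2\circ v).
\end{align*}
The right sides are frames of types A and B. Every frame arises in this way: take identities for $u_1$, $u_2$ and $v_2$, and also for $v_1$ in type A. Since $s$ and $t$ send $M(\alpha)$ to $M(s\alpha)$ and $M(t\alpha)$, and likewise for $N(\beta)$, the bureaucracy square of the frame is $\Sq_\bullet(u,M(\alpha),N(\beta),v)$.
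\findem\end{dem}

\subsection{The correspondence}\label{sub:theorem}

\begin{thm}[Guiraud]\label{thm:main}
For all steps $P$ and $Q$, assumed composable in the second line,
\begin{align*}
\pi\big((P\tens sQ)\star(tP\tens Q)\big)&\;\equiv_A\;\pi\big((sP\tens Q)\star(P\tens tQ)\big),\\
\pi\big((P\circ sQ)\star(tP\circ Q)\big)&\;\equiv_B\;\pi\big((sP\circ Q)\star(P\circ tQ)\big).
\end{align*}
The same holds for the two routes of any exchange square.

Conversely, let $D\to_A D'$ (resp.\ $D\to_B D'$). Then there are circuits $f$, $g$, $g'$, $f'$ and steps $P_1:f\to g$, $Q_2:g\to f'$, $Q_1:f\to g'$, $P_2:g'\to f'$ such that, with $i=0$ (resp.\ $i=1$),
\[
P_1\star Q_2\;\equiv_{i2}\;Q_1\star P_2,\qquad \pi(P_1\star Q_2)=D,\qquad \pi(Q_1\star P_2)=D'.
\]
\end{thm}

\begin{dem}
Taking values entry by entry, lemma~\ref{lem:value} gives
\begin{equation}\label{eq:key}
\val{\Sq_\bullet(k,P,Q,h)}\;=\;\Sq_\bullet\big(\pi(k),\val{P},\val{Q},\pi(h)\big).
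\end{equation}
If $P$ and $Q$ are built on rule cells, then the right side is a bureaucracy square of the required type, by lemma~\ref{lem:squares}. If $P$ is built on a resource cell, then $\val{P}=s\val{P}=t\val{P}$. So the first and fourth entries have empty developments, the other two are equal, and both routes have the same projection. The case where $Q$ is built on a resource cell is symmetric. This proves the first part.

Conversely, by lemma~\ref{lem:squares}, the proofs $D$ and $D'$ are the developments of the routes of some $\Sq_\bullet(u,M,N,v)$. By lemmas~\ref{lem:onto} and~\ref{lem:value}, there are $k$, $P$, $Q$, $h$ with values $u$, $M$, $N$, $v$. Let $(P_1,Q_2\,;\,Q_1,P_2)$ be $\Sq_\bullet(k,P,Q,h)$. Its routes are exchange-equivalent by definition, and they project to $D$ and $D'$ by~\eqref{eq:key}.
\findem\end{dem}

\begin{cor}\label{cor:quotient}
The congruence for $\star$ generated by $\to_A$ and $\to_B$ is the least congruence on SKS proofs modulo which $\pi$ is well defined on the $3$-arrows of $\mon{\Sigma^K}$.
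\end{cor}

\begin{dem}
The first part of the theorem shows that it has this property. The second part shows that any congruence with this property contains $\to_A$ and $\to_B$.
\findem\end{dem}

\begin{rem}\label{rem:order}
Equality~\eqref{eq:key} holds before anything is developed. So the proof is unchanged if the copies of a redex in a marked family are ordered by another convention. One may also allow every order at once. Then the same proof shows that the bureaucratic pairs are exactly those obtained by developing, in arbitrary orders, the values of exchange squares built on rule cells.
\end{rem}

\section{Resources and provability}\label{sec:provability}

To lift a whole SKS proof, rather than one square, we must join the lifts of consecutive arrows. This is the purpose of the resource equations. We show that they connect parallel circuits with the same value (\ref{sub:equations}), and deduce the theorem on provability (\ref{sub:lifting}).

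The first of these facts is due to [Burroni 1993]. For other treatments, see [Mauri 2017], [Bonchi Soboci\'nski Zanasi 2018] and [Ara et al.\ 2025]. We prove it by the argument of [Fox 1976], which makes a tensor product cartesian when copying and erasing are natural. This needs no presentation of permutations or of finite sets.

\subsection{Circuits with the same value}\label{sub:equations}

We extend $\tau$, $\delta$ and $\epsilon$ to words. They are identities when an index is empty, and
\begin{equation}\label{eq:words}
\begin{aligned}
\tau_{XY,Z}&=(\tau_{X,Z}\tens Y)\circ(X\tens\tau_{Y,Z}), &\quad \epsilon_{XY}&=\epsilon_X\tens\epsilon_Y,\\
\tau_{X,YZ}&=(Y\tens\tau_{X,Z})\circ(\tau_{X,Y}\tens Z), &\quad \delta_{XY}&=(X\tens\tau_{X,Y}\tens Y)\circ(\delta_X\tens\delta_Y).
\end{aligned}
\end{equation}
By interchange, the result does not depend on how the words are cut. Indeed, $\tau_{X,Y}$ is always the rectangular grid in which each wire of $X$ crosses each wire of $Y$, and both ways of computing $\delta_{XYZ}$ give
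\[
(XY\tens\tau_{X,Z}\tens YZ)\circ(X\tens\tau_{X,Y}\tens\tau_{Y,Z}\tens Z)\circ(\delta_X\tens\delta_Y\tens\delta_Z).
\]

\begin{defn}
The fifty \emph{resource equations} are the following, for all sorts $S$, $T$, gates $\gamma:X\to Y$ and constructors $\phi:W\to S$:
\begin{gather*}
\tau_{T,S}\circ\tau_{S,T}\equiv ST,\qquad \tau_{Y,S}\circ(\gamma\tens S)\equiv(S\tens\gamma)\circ\tau_{X,S},\tag{E1}\\
(\delta_S\tens S)\circ\delta_S\equiv(S\tens\delta_S)\circ\delta_S,\qquad \tau_{S,S}\circ\delta_S\equiv\delta_S,\qquad (\epsilon_S\tens S)\circ\delta_S\equiv S,\tag{E2}\\
\epsilon_S\circ\phi\equiv\epsilon_W,\qquad \delta_S\circ\phi\equiv(\phi\tens\phi)\circ\delta_W.\tag{E3}
\end{gather*}
We write $\equiv$ for the congruence they generate on circuits, called $\equiv_\Delta$ in [Guiraud 2006].
\end{defn}

Only this congruence matters below: $f\equiv g$ means that a path of steps built on resource cells leads from $f$ to $g$. Such a path projects to the empty proof.

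\begin{lem}\label{lem:natural}
For every circuit $f:X\to Y$ and every word $Z$,
\begin{gather}
\tau_{Y,Z}\circ(f\tens Z)\equiv(Z\tens f)\circ\tau_{X,Z},\qquad \tau_{Z,Y}\circ(Z\tens f)\equiv(f\tens Z)\circ\tau_{Z,X},\label{eq:slide}\\
\epsilon_Y\circ f\equiv\epsilon_X,\qquad \delta_Y\circ f\equiv(f\tens f)\circ\delta_X,\label{eq:copy}\\
(\epsilon_Z\tens Z)\circ\delta_Z\equiv Z\equiv(Z\tens\epsilon_Z)\circ\delta_Z.\label{eq:counit}
\end{gather}
\end{lem}

\begin{dem}
The first relation of~\eqref{eq:slide} is in (E1) when $f$ is a gate and $Z$ is a sort. By~\eqref{eq:words}, it extends to all $Z$, and it is stable under $\tens$ and $\circ$ in $f$. Similarly, (E1) and~\eqref{eq:words} give $\tau_{Y,X}\circ\tau_{X,Y}\equiv XY$ for all words, which turns the first relation into the second.

For a sort, \eqref{eq:counit} follows from (E2) and from $S\tens\epsilon_S\equiv(\epsilon_S\tens S)\circ\tau_{S,S}$. It passes from $X$ and $Y$ to $XY$ by sliding an eraser through the crossing $\tau_{X,Y}$ of $\delta_{XY}$.

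The relations~\eqref{eq:copy} hold for identities and are stable under $\circ$. They are stable under $\tens$ by~\eqref{eq:words} and~\eqref{eq:slide}. It remains to check them on gates.
\begin{enumerate}
\item[-] For a constructor, they are (E3).
\item[-] For $\epsilon_S$, the first is trivial. The second reads $\epsilon_S\equiv(\epsilon_S\tens\epsilon_S)\circ\delta_S$ and follows from~\eqref{eq:counit}.
\item[-] For $\delta_S$, the first is the relation just proved. The second says that $(\delta_S\tens\delta_S)\circ\delta_S$ absorbs a crossing of its two middle outputs. By (E2), this circuit is congruent to $(S\tens\delta_S\tens S)\circ(\delta_S\tens S)\circ\delta_S$, which does.
\item[-] For $\tau=\tau_{S,T}$, the first follows from~\eqref{eq:slide}. For the second, \eqref{eq:slide} gives
\[
\delta_{TS}\circ\tau\equiv(T\tens\tau_{T,S}\tens S)\circ\tau_{SS,TT}\circ(\delta_S\tens\delta_T).
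\]
Now $\tau_{SS,TT}=(T\tens\tau\tens S)\circ(\tau\tens\tau)\circ(S\tens\tau\tens T)$. Two crossings cancel by (E1), leaving $(\tau\tens\tau)\circ\delta_{ST}$.\findem
\end{enumerate}
\end{dem}

For circuits with a common source $X$, we define $[\,]=\epsilon_X$ and $[f_1,\dots,f_n]=(f_1\tens[f_2,\dots,f_n])\circ\delta_X$. On any word, $p_j$ denotes the circuit that erases all wires except the $j$-th.

\begin{lem}\label{lem:outputs}
A circuit $f$ with $n$ outputs satisfies $f\equiv[p_1\circ f,\dots,p_n\circ f]$.
\end{lem}

\begin{dem}
By~\eqref{eq:copy}, we have $[f_1,\dots,f_n]\circ h\equiv[f_1\circ h,\dots,f_n\circ h]$. So it suffices to treat the identity of a word, which we do by induction on its length. The empty word is trivial. On a word $SZ$, the relation just stated and the induction hypothesis give $[p_2,\dots,p_n]\equiv\epsilon_S\tens Z$. Hence, by~\eqref{eq:copy} and~\eqref{eq:counit},
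\begin{align*}
[p_1,\dots,p_n]&\equiv\big(S\tens(\epsilon_{ZS}\circ\tau_{S,Z})\tens Z\big)\circ(\delta_S\tens\delta_Z)\\
&\equiv\big((S\tens\epsilon_S)\circ\delta_S\big)\tens\big((\epsilon_Z\tens Z)\circ\delta_Z\big)\;\equiv\;SZ.\tag*{$\diamondsuit$}
\end{align*}
\end{dem}

\begin{prop}[Burroni]\label{prop:fibres}
If two parallel circuits $f$ and $g$ have the same value, then $f\equiv g$.
\end{prop}

\begin{dem}
Let $X$ be their source. To a term $r$ in the variables of $X$ we attach a circuit $\sigma(r)$ with source $X$. It is $p_j$ if $r$ names the $j$-th letter of $X$, and $\phi\circ[\sigma(r_1),\dots,\sigma(r_k)]$ if $r=\phi(r_1,\dots,r_k)$. By lemma~\ref{lem:outputs}, it is enough to prove that $p_j\circ f\equiv\sigma(\pi(f)_j)$ for every circuit $f$ with source $X$ and every $j$.

We use induction on the number of gates of $f$. The case of the identity is the definition of $\sigma$. Otherwise, write $f=(Y\tens\gamma\tens Z)\circ f'$ with $\gamma$ a gate.

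Suppose that $\gamma$ is a constructor, with source $W$, and that its output is the $j$-th one. Then $p_j\circ f=\gamma\circ h$, where $h=(\epsilon_Y\tens W\tens\epsilon_Z)\circ f'$. If $Y$ and $W$ have lengths $m$ and $k$, lemma~\ref{lem:outputs} gives $h\equiv[p_{m+1}\circ f',\dots,p_{m+k}\circ f']$, and the induction hypothesis concludes.

In all other cases, the $j$-th output of $Y\tens\gamma\tens Z$ is a copy of some input, say the $i$-th, so that $\pi(f)_j=\pi(f')_i$. Moreover, $p_j\circ(Y\tens\gamma\tens Z)\equiv p_i$. This is~\eqref{eq:copy} if the output lies in $Y$ or $Z$, \eqref{eq:counit} if it comes from a duplicator, and~\eqref{eq:slide} if it comes from a crossing. Again the induction hypothesis concludes.
\findem\end{dem}

\subsection{Lifting whole proofs}\label{sub:lifting}

\begin{prop}\label{prop:lifting}
Let $f,g:X\to Y$ be circuits and let $D$ be an SKS proof from $\pi(f)$ to $\pi(g)$ that uses only variables of $X$. Then $D$ is the projection of a path from $f$ to $g$.
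\end{prop}

\begin{dem}
An arrow of $D$ applies a rule $\alpha$, under a substitution $\theta:X\to W_\alpha$, in a context. We see the context as a family $C:XS_\alpha\to Y$ in which the last variable occurs exactly once. If $(X,\theta)$ lists the variables of $X$ followed by the terms of $\theta$, then the arrow is the development of the marked family $C\circ(X\tens\alpha)\circ(X,\theta)$.

By lemma~\ref{lem:value}, the arrows of $D$ are therefore the projections of steps $P_1,\dots,P_n$ between circuits from $X$ to $Y$. Each of the pairs $(f,sP_1)$, $(tP_j,sP_{j+1})$ and $(tP_n,g)$, or the pair $(f,g)$ if $n=0$, consists of parallel circuits with the same value. Proposition~\ref{prop:fibres} joins them by paths whose projections are empty.
\findem\end{dem}

In particular, taking $X$ large enough and using lemma~\ref{lem:onto}, every SKS proof is a projection. For a prescribed $X$, one more remark is needed, because a proof may pass through variables that occur at neither end.

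\begin{lem}\label{lem:variables}
Let $u,v:X\to Y$ be families. If there is an SKS proof from $u$ to $v$, then there is one that uses only variables of $X$.
\end{lem}

\begin{dem}
Throughout the proof, substitute $\top$ for the unwanted variables of sort $F$. If $X$ contains the letter $A$, substitute $a_1$ for the unwanted variables of sort $A$, and we are done.

Otherwise, $u$ and $v$ contain no atom, so all the lists in the proof are lists of formulas. Replace each subformula $\iota\nu^na_k$ by $\top$ if $n$ is even and by $\bot$ if $n$ is odd. An application of a rule without $a_1$ remains an application of that rule. An application of $\nu\nu a_1\to a_1$ or of its converse becomes an equality. For each of the six other rules, the two sides become closed formulas, which the structural rules convert either to the same constant, or to $\bot$ on the left and $\top$ on the right. In the last case, we use
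\[
\bot\to\top\wedge\bot\to(\bot\vee\top)\wedge\bot\to(\top\vee\bot)\wedge\bot\to\top\vee(\bot\wedge\bot)\to\top\vee\bot\to\bot\vee\top\to\top.
\]
None of these replacements introduces a variable.
\findem\end{dem}

\begin{thm}\label{thm:provability}
Let $f$ and $g$ be parallel circuits. There is a path from $f$ to $g$ in $G(\Sigma^K)$ if and only if there is an SKS proof from $\pi(f)$ to $\pi(g)$. In particular, a circuit $g:X\to F$ can be reached from $\top\circ\epsilon_X$ if and only if $\pi(g)$ can be proved from $\top$ in SKS.
\end{thm}

\begin{dem}
In one direction, apply the functor $\pi$. In the other, apply lemma~\ref{lem:variables} and then proposition~\ref{prop:lifting}.
\findem\end{dem}

The canonical circuit $\Phi^X(u)$ of [Guiraud 2006] is one of the circuits with source $X$ and value $u$, so this contains theorem~2.4.3 of that paper.

\section*{Comments and future directions}

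The converse half of theorem~\ref{thm:main} keeps one idea of the original proof, which is to lift a bureaucracy diagram to a circuit of the same shape. Proof terms are not new either. They are used to describe bureaucracies A and B in [Br\"unnler Lengrand 2005], and $2$-categorical models of term rewriting are compared in [Corradini Gadducci Montanari 1995]. What we add is the factorization of $\pi$ through proof terms. It lets any lift serve, so that two circuits never have to be compared, and it handles both types of bureaucracy and both directions with the single equality~\eqref{eq:key}.

The particular rules of SKS are used only in lemma~\ref{lem:variables}. Theorem~\ref{thm:main} and proposition~\ref{prop:lifting} therefore hold, with the same proofs, for the polygraph built in this way from any many-sorted term rewriting system. This includes the system SLLS of [Stra\ss{}burger 2003], for which a correspondence of this kind is conjectured in section~6 of [Guiraud 2006].

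By corollary~\ref{cor:quotient} and proposition~\ref{prop:lifting}, the $3$-arrows of $\mon{\Sigma^K}$ map onto SKS proofs \emph{modulo} structural bureaucracy. This map is not injective. A resource cell followed by its converse projects to the empty proof, but it is not an identity, since exchange preserves the length of paths. A natural next step is to describe the kernel by explicit $4$-cells, which we have not attempted here.

\section*{References}

\bibauthor{Dimitri Ara, Albert Burroni, Yves Guiraud, Philippe Malbos, Fran\c{c}ois M\'etayer, Samuel Mimram}
\bibwork{Polygraphs: from rewriting to higher categories}{London Mathematical Society Lecture Note Series 495, 2025; arXiv:2312.00429}

\bibauthor{Filippo Bonchi, Pawe\l{} Soboci\'nski, Fabio Zanasi}
\bibwork{Deconstructing Lawvere with distributive laws}{Journal of Logical and Algebraic Methods in Programming 95, 2018}

\bibauthor{Kai Br\"unnler}
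\bibwork{Deep inference and symmetry in classical proofs}{Logos Verlag, 2004}

\bibauthor{Kai Br\"unnler, St\'ephane Lengrand}
\bibwork{On two forms of bureaucracy in derivations}{Structures and Deduction, ICALP workshop, 2005}

\bibauthor{Albert Burroni}
\bibwork{Higher-dimensional word problems with applications to equational logic}{Theoretical Computer Science 115(1), 1993}

\bibauthor{Andrea Corradini, Fabio Gadducci, Ugo Montanari}
\bibwork{Relating two categorical models of term rewriting}{RTA, Lecture Notes in Computer Science 914, 1995}

\bibauthor{Thomas Fox}
\bibwork{Coalgebras and cartesian categories}{Communications in Algebra 4(7), 1976}

\bibauthor{Alessio Guglielmi}
\bibwork{The problem of bureaucracy and identity of proofs from the perspective of deep inference}{Structures and Deduction, ICALP workshop, 2005}

\bibauthor{Yves Guiraud}
\bibwork{Termination orders for 3-dimensional rewriting}{manuscript dated 2004; arXiv:math/0612083}
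\bibwork{The three dimensions of proofs}{Annals of Pure and Applied Logic 141, 2006; arXiv:math/0612089, whose numbering we follow}

\bibauthor{Yves Lafont}
\bibwork{Towards an algebraic theory of Boolean circuits}{Journal of Pure and Applied Algebra 184, 2003}

\bibauthor{Luca Mauri}
\bibwork{Algebraic theories in monoidal categories}{arXiv:1705.09202, 2017}

\bibauthor{Jos\'e Meseguer}
\bibwork{Conditional rewriting logic as a unified model of concurrency}{Theoretical Computer Science 96(1), 1992}

\bibauthor{Vincent van Oostrom, Roel de Vrijer}
\bibwork{Four equivalent equivalences of reductions}{Electronic Notes in Theoretical Computer Science 70, 2002}

\bibauthor{Lutz Stra\ss{}burger}
\bibwork{Linear logic and noncommutativity in the calculus of structures}{PhD thesis, Technische Universit\"at Dresden, 2003}

\end{document}
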